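\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Three Votes to Duverger: Sharp Convergence and Exponential Cycles in Synchronous Plurality Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duverger's law predicts that a plurality election ends as a race between two candidates. Weigel, Berriaud and Wattenhofer derive it in a finite electorate whose members all respond to the same poll under trembling-hand beliefs. They show that truthful voting becomes a stable two-candidate race after one update if the runner-up is four votes ahead of the rest. They also construct cycles whose length is linear in the number of voters. We find the exact threshold in the first result and the true order of growth in the second.

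A lead of three votes always suffices, and a lead of two suffices if the two leaders are an even number of votes apart. This holds for any number of candidates and any full-support belief. Once four candidates have support, no other poll guarantees this outcome, whatever the belief.

Cycles, in turn, can be exponentially long. For every fixed number $m\geq3$ of candidates, every period $L\geq2$ arises from truthful votes with $\mathcal O(\log L)$ voters, which is optimal up to a constant factor. For three candidates we determine all possible pairs of poll and profile periods. Finally, convergence to Duverger can take exponentially many rounds, and exponentially long cycles can change the plurality winner.
\end{abstract}

\section{Introduction}

Late in a campaign, one candidate is comfortably ahead and two challengers are fighting over second place. If one challenger has pulled clear, the other's supporters know what to do, and the next poll shows a duel. If the two are level, nobody knows whom to abandon. Some voters retreat to the front-runner to block the challenger they dislike, while others, who retreated a week earlier, come back. The next poll has the challengers level again, at a different height, and different voters have second thoughts. How far ahead must a challenger be to end this hesitation? And how long can it go on without repeating itself?

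The collapse to a duel is Duverger's law \cite{duverger,cox}. Weigel, Berriaud and Wattenhofer \cite{wbw} recently gave a model in which both questions are precise. All members of a finite electorate revise their ballots after each poll, and each believes that the other ballots may tremble with a vanishing probability \cite{obraztsova}. Their main convergence theorem states that one revision of truthful votes gives a stable runoff between the two poll leaders if the runner-up has a lead of four. With three candidates and uniform trembles, a lead of two is enough. Their longest cycles use $3(\ell+4)$ voters to reach poll period $\ell$ and profile period $2\ell$, for odd $\ell\geq3$.

\paragraph{Contributions.}
Section~\ref{sec:one} finds the exact condition for one-step convergence. Let $d$ be the gap between the two leaders and $g$ the lead of the runner-up over the third candidate. For any number of candidates and any full-support belief,
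\[
g\geq 2+(d\bmod 2)
\]
is sufficient (Theorem~\ref{thm:gap}). If at least four candidates have support, every other poll fails for an open set of utilities, under every belief. A lead of two may even keep four candidates in the race forever. With three supported candidates, the only further polls that work for all beliefs have $(d,g)=(0,1)$ or $(1,2)$ (Theorem~\ref{thm:three}).

Section~\ref{sec:cycles} replaces linear cycle lengths by exponential ones. Every period $L\geq2$ arises from truthful votes with any number $N\geq288\log_2L$ of voters, and $\Omega(\log L)$ voters are necessary (Theorem~\ref{thm:cycles}). For a fixed number of candidates, the longest period is therefore $2^{\Theta(N)}$, and so is the longest time to convergence (Corollary~\ref{cor:slow}). We also answer the question of \cite{wbw} whether long cycles can change the leader (Theorem~\ref{thm:leaders}). Exponentially long cycles of this kind exist with three candidates, and with four they are reached from truthful votes.

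\section{Related work}

\paragraph{Duverger's law and pivotal voting.}
The classical derivations of two-candidate competition compare pivot probabilities in a large electorate \cite{palfrey,myerson}. Messner and Polborn \cite{messner} obtain it by requiring equilibria to survive rare miscounts. These results describe equilibria, whereas ours concern the path of revisions in a given finite election.

\paragraph{Trembling hands.}
Obraztsova et al.\ \cite{obraztsova} apply Selten's refinement \cite{selten} to plurality voting, compute best responses, and give an election without an equilibrium. The closest work is that of Weigel et al.\ \cite{wbw}, and we use three of their ideas. One is to compare ballots only on the fewest trembles that can matter. Another is that the parity of the leaders' gap affects this comparison, which they exploit for three candidates. The third is to keep two challengers tied by pairing their supporters, and to sort the pairs by utility thresholds. Their long cycles show each poll once per poll period. Ours return to the same polls exponentially often, and use the pairs as a memory that tells the visits apart.

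\paragraph{Iterative voting and cycles.}
Sequential best responses under plurality converge under suitable conditions \cite{meir}, and Vasselai \cite{vasselai} proves convergence of a synchronous pivotal-voter process in large electorates. Kloeckner \cite{kloeckner} finds robust synchronous cycles under approval voting. Goldberg et al.\ \cite{goldberg} obtain periods that grow with the number of candidates under a different update rule. In our cycles, only three candidates receive votes.

\paragraph{Threshold systems and memory.}
Our construction uses two kinds of voters who react to a count in opposite directions, much like the coordinators and anticoordinators of Ramazi and Roohi \cite{ramazi}. A high count erases the traces of earlier lower counts and keeps those of higher ones. This mechanism is the wiping-out property of the Preisach model of hysteresis \cite{preisach,mayergoyz}. We use the idea, but no result from that theory.

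\section{Model: Polls, Trembles, and Gains}\label{sec:model}

We work in the model of \cite{wbw}. There are $N$ voters and a set $M$ of $m\geq3$ candidates. Each voter has a utility function $u:M\to\mathbb R$ with distinct values, and she values a set of tied winners by its average utility. The ballots in round $t$ form the profile $S^t=(s_i^t)_i$, and their counts form the poll $n^t$. For a count vector $v$, let $W(v)$ be the set of candidates with the highest count. The unit vector of candidate $c$ is $\mathbf e_c$.

\paragraph{Trembling-hand responses.}
Voter $i$ sees the \emph{private counts} $q=n^t-\mathbf e_{s_i^t}$. She believes that, independently, each other ballot for $c$ moves to $c'\neq c$ with probability $p\lambda_{cc'}$. We write $c\mapsto c'$ for such a tremble. The \emph{shares} $\lambda_{cc'}$ are positive constants that sum to one over $c'\neq c$, and they are \emph{uniform} if all equal $1/(m-1)$. One ballot \emph{beats} another if its expected utility is strictly higher for all sufficiently small $p>0$.

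In each round, all voters simultaneously move to an unbeaten ballot. Under uniform shares this ballot is unique \cite[Section~3]{wbw}. Under other shares, ties may be broken arbitrarily without affecting any statement below.

\paragraph{Gains.}
An assignment of trembles has an \emph{order}, its number of trembles, and a \emph{weight}, the product of their shares. If it turns $q$ into $v$, the \emph{gain} of ballot $c$ is $u(W(v+\mathbf e_c))-u(W(v))$. Let $G_j(c)$ be the weighted sum of these gains over all assignments of order $j$. The expected utilities of ballots $c$ and $c'$ differ by
\[
\sum_{j}p^j(1-p)^{N-1-j}\bigl(G_j(c)-G_j(c')\bigr).
\]
Hence $c$ beats $c'$ whenever $G_i(c)\geq G_i(c')$ for all $i$ up to some order, with at least one strict inequality.

Call $c$ \emph{close} at $v$ if $v_c\geq\max_{c'}v_{c'}-1$. A ballot for a candidate who is not close gains nothing. A ballot for a close candidate $c$ turns $W(v)$ into $W(v)\cup\{c\}$ or $\{c\}$. So a ballot for the best close candidate has nonnegative gain, and a ballot for the worst has nonpositive gain.

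\paragraph{Convergence and cycles.}
A profile is \emph{truthful} if everyone votes for her favorite, \emph{Duvergerian} if at most two candidates have votes, and \emph{stable} if the update leaves it unchanged. In the \emph{runoff} between two candidates, everyone votes for the one she prefers. Under uniform shares, every trajectory ends in a cycle. The \emph{profile period} and \emph{poll period} are the least periods of $S^t$ and $n^t$ on that cycle.

\section{The Exact Threshold for One-Step Convergence}\label{sec:one}

Label the candidates so that the truthful poll satisfies $n_A\geq n_B\geq n_C\geq\cdots$, and put
\[
d=n_A-n_B,\qquad g=n_B-n_C,\qquad \varepsilon=d\bmod2.
\]
Call the poll \emph{decisive} for $\lambda$ if $S^1$ is Duvergerian and stable for all utilities that produce this truthful poll.

The bound of four in \cite{wbw} pays one vote for an odd gap between the leaders, and one for removing the voter's own ballot. These costs do not add up. A voter who pays the second cost supports a leader and has her as favorite, and such a voter is never hurt by an odd gap.

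\subsection{Any Number of Candidates}

The following three lemmas concern one voter with private counts $q$, and hold for all shares.

\begin{lemma}[Leading favorite]\label{lem:favorite}
If the voter's favorite $X$ belongs to $W(q)$, then $X$ beats every other ballot.
\end{lemma}
\begin{proof}
Let $j$ be the least order of an assignment with $W(v)\neq\{X\}$, and consider any assignment of order at most $j$. If $X\in W(v)$, ballot $X$ elects $X$ alone. No other ballot does so unless $W(v)=\{X\}$.

If $X\notin W(v)$, the order is $j\geq1$, and undoing one tremble makes $X$ the sole leader. That tremble must be $X\mapsto c$, with $W(v)=\{c\}$ and $v_c=v_X+1$. Ballot $X$ then yields $\{X,c\}$, while any other ballot yields $\{c\}$ or $\{c,c'\}$ with $c'\neq X$. Thus $X$ is weakly best up to order $j$, and strictly best whenever $W(v)\neq\{X\}$.
\end{proof}

The next lemma refines the separation lemma of \cite{wbw} by keeping track of parity.

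\begin{lemma}[Two leaders]\label{lem:two}
Suppose the voter prefers $P$ to $Q$, and let $\gamma=\min\{q_P,q_Q\}-\max_{c\neq P,Q}q_c$. Then $P$ beats every other ballot if
\[
\gamma\geq
\begin{cases}
1&\text{when $q_P-q_Q$ is odd and negative},\\
2&\text{when $q_P-q_Q$ is even},\\
3&\text{when $q_P-q_Q$ is odd and positive}.
\end{cases}
\]
In particular, a runoff in which both candidates have at least three votes is stable.
\end{lemma}
\begin{proof}
Let $\delta=|q_P-q_Q|$, and let $j$ be $(\delta-1)/2$, $\delta/2$ and $(\delta+1)/2$ in the three cases. After at most $j$ trembles, the initially stronger of $P,Q$ still leads every third candidate by at least $\delta+\gamma-2j\geq2$. No third candidate is close, so ballot $P$ has nonnegative gain and all others have nonpositive gain. Moving $j$ ballots from the stronger to the weaker of $P,Q$ gives $v_Q-v_P\in\{0,1\}$, where ballot $P$ has positive gain.

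In the runoff, a supporter of $P$ sees $q_P\geq2$, $q_Q\geq3$ and zero elsewhere. Either $\gamma\geq3$, or $\gamma=2$ and $q_P<q_Q$. She stays in both cases.
\end{proof}

For the converse we need voters who care about little except whether the winner lies in a given set.

\begin{lemma}[Devoted voters]\label{lem:devoted}
Let $Q\in W(q)$, let $c\in K\subseteq M\setminus\{Q\}$, and put $j=\lfloor(q_Q-q_c)/2\rfloor$. Suppose every other candidate trails $Q$ by at least $2j-1$. If $u$ is sufficiently near the indicator function of $K$ and ranks $Q$ first outside $K$, then $c$ beats every ballot outside $K$. It also beats every ballot for a candidate who trails $Q$ by at least $2j+2$.
\end{lemma}
\begin{proof}
Let $c'$ be one of the ballots in question. Below order $j$, candidate $Q$ is the sole leader and $c$ is not close. Ballot $c$ gains zero, and ballot $c'$ gains at most zero.

At order $j$, first let $u$ be the indicator itself. Ballot $c$ has nonnegative gain. Ballot $c'$ has nonpositive gain, since $c'$ has utility zero or is not close. After $j$ trembles $Q\mapsto c$, candidate $Q$ is still among the leaders and $c$ is close, so $c$ has positive gain. Hence $G_j(c)>G_j(c')$, and this inequality persists for nearby $u$.
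\end{proof}

We call such a voter \emph{devoted to $K$}. Devotion is an open condition, and it allows any ranking within $K$.

\begin{theorem}[Exact threshold]\label{thm:gap}
Let $S^0$ be truthful with poll $n$, and let $\lambda$ be any shares.
\begin{enumerate}
\item[(a)] If $g\geq2+\varepsilon$, then $S^1$ is the runoff between $A$ and $B$, and it is stable.
\item[(b)] If $g\leq1+\varepsilon$ and at least four candidates have support, then $S^1$ is not Duvergerian for a nonempty open set of utilities with truthful poll $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) A supporter of a lower candidate sees the leaders $d$ apart and has $\gamma\geq2+\varepsilon$. By Lemma~\ref{lem:two}, she moves to her preferred leader.

Now take a supporter of a leader $P$, and let $Q$ be the other leader. If $q_P\geq q_Q$, she stays by Lemma~\ref{lem:favorite}. Otherwise $q_P-q_Q$ is negative, its parity is opposite to that of $d$, and $\gamma\geq g-1\geq1+\varepsilon$. She stays by Lemma~\ref{lem:two}.

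Thus $S^1$ is the runoff. If $n_C=0$, it equals $S^0$ and is therefore stable. Otherwise both leaders have at least $n_B\geq3$ votes in it, and it is stable by Lemma~\ref{lem:two}.

(b) A voter who does not vote for $A$ sees every other candidate trail $A$ by at least $d$. If $c$ trails by at most $d+\varepsilon+1$, then $j\leq(d+\varepsilon)/2$ in Lemma~\ref{lem:devoted}, so $2j-1\leq d$. For such a voter,
\begin{equation}\label{eq:reach}
\text{Lemma~\ref{lem:devoted} applies with $Q=A$ to every $c\neq A$ with }q_A-q_c\leq d+\varepsilon+1.
\end{equation}
A $B$-voter sees $B$ trail by $d+1$, so she stays if she is devoted to $\{B\}$. An $A$-voter stays by Lemma~\ref{lem:favorite} if $d\geq1$. If $d=0$, she stays when devoted to $\{A\}$, by symmetry.

A supporter of the fourth candidate $D$ sees $C$ trail by $d+g\leq d+\varepsilon+1$. If she is devoted to $\{C,D\}$, she votes for $C$ or $D$. At least three candidates then have votes in $S^1$.
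\end{proof}

In particular, a lead of three always suffices. A lead of two does not, however many updates are allowed. The following example adapts the period-two swap of \cite{obraztsova,wbw}.

\begin{example}[A lead of two that never settles]\label{ex:two}
Let $m\geq4$ and $k\geq1$, fix any shares, and take the truthful poll $(k+3,k+2,k,k)$ on $A,B,C,D$. Let the $B$-voters be devoted to $\{B\}$, and the $C$- and $D$-voters to $\{C,D\}$. The $A$- and $B$-voters stay, as above. A voter at $D$ sees $C$ trail by three and $D$ by four, so Lemma~\ref{lem:devoted} with $j=1$ sends her to $C$. Likewise, every voter at $C$ moves to $D$. The poll is unchanged, and the two groups trade places forever.
\end{example}

\subsection{Three Supported Candidates}

Part~(b) used a fourth candidate. Without one, exactly two further cases are decisive for all beliefs.

\begin{theorem}[Three supported candidates]\label{thm:three}
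Suppose exactly three candidates have support in the truthful poll.
\begin{enumerate}
\item[(a)] If $g\leq\varepsilon$, then for every $\lambda$ there are utilities for which the truthful profile is stable. The poll is thus decisive for no $\lambda$.
\item[(b)] If $g=1+\varepsilon$, the poll is decisive for all $\lambda$ if and only if $d\leq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) A $C$-voter sees $C$ trail by $d+g+1\leq d+\varepsilon+1$. By \eqref{eq:reach}, she stays if she is devoted to $\{C\}$. Devoted $A$- and $B$-voters stay as before.

(b) Suppose $d\geq2$, and put $j=(d+\varepsilon)/2<d$. Let one $B$-voter prefer $C$ to $A$. She sees $B$ trail by $d+1\geq2j$, $C$ by $2j+1$, and all others by more. All gains below order $j$ vanish. At order $j$, consider the assignments without a tremble $A\mapsto B$. They leave $B$ at least $d+1-j\geq2$ behind $A$. Their only nonzero gain is therefore the positive gain of ballot $C$ after $j$ trembles $A\mapsto C$.

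As $\lambda_{AC}\to1$, the weights of the remaining assignments tend to zero, so she votes for $C$ when $\lambda_{AC}$ is near one. Fix such shares. Since $n_B\geq2$, we can make another $B$-voter devoted to $\{B\}$. She stays, as do the $A$-voters, so $S^1$ is not Duvergerian.

Now suppose $d\leq1$. The poll is $(k,k,k-1)$ with $k\geq2$, or $(k+1,k,k-2)$ with $k\geq3$. By Lemma~\ref{lem:two}, the $C$-voters move to their preferred leader. For the others, note that a ballot for one's favorite is strictly best whenever she is one vote behind a sole leader. In the first poll, the $A$- and $B$-voters see this situation without trembles, so they stay. In the second, the $A$-voters stay by Lemma~\ref{lem:favorite}, and a $B$-voter sees $(k+1,k-1,k-2)$. Up to order one, a third candidate $c$ can be close only after the tremble $A\mapsto c$. This puts $B$ one vote behind the sole leader $A$, so ballot $B$ is strictly best there. It is weakly best elsewhere, and she stays. This last argument also holds for $k=2$.

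So $S^1$ is the runoff. It is stable by Lemma~\ref{lem:two} unless the initial poll is $(2,2,1)$. In that case the new poll is $(3,2,0)$, up to symmetry. Its $B$-supporters are truthful and stay by the argument just given. Its $A$-supporters see $(2,2,0)$ and stay by Lemma~\ref{lem:two}.
\end{proof}

For $m=3$ and uniform shares, Weigel et al.\ prove that $g\geq1+\varepsilon$ is sufficient when all three candidates have support. Part~(a) shows that their condition is also necessary, and part~(b) shows that it does not extend to all beliefs.

\section{When the Dynamics Run for Exponentially Long}\label{sec:cycles}

From now on, shares are uniform. Three candidates allow only $\mathcal O(N^2)$ different polls, so a much longer cycle must show the same poll many times and continue in different ways. This is possible because a voter's response also depends on her current ballot.

\begin{theorem}[Every period with logarithmically many voters]\label{thm:cycles}
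Let $m\geq3$.
\begin{enumerate}
\item[(a)] Let $L\geq2$ and $N\geq288\log_2L$. For a nonempty open set of utility profiles with $m$ candidates and $N$ voters, one update takes truthful votes to a cycle with poll period $L$ and profile period $L$. If $L$ is odd, the same holds with poll period $L$ and profile period $2L$.
\item[(b)] Every profile period is at most $(m-1)^N$. For $m=3$, a cycle with poll period $L$ has profile period $L$ or $2L$, and the latter requires $L$ to be odd.
\end{enumerate}
\end{theorem}

We keep $C$ in the lead and $A,B$ tied. Groups of four voters then act as switches, which are reset when the tied count reaches their level and flip otherwise. We describe a class of sequences that such switches can produce, and show that a constant number of extra switches doubles the length of a sequence.

\subsection{Responses to Tied Challengers}

Fix $N$. Call an integer $x\geq3$ \emph{regular} if $N-3x$ is odd and at least seven. Its \emph{regular poll} gives $(x,x,N-2x)$ to $(A,B,C)$ and nothing to the other candidates.

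Rankings in this section are restricted to $\{A,B,C\}$. A voter with ranking $X\succ Y\succ Z$ has \emph{top choice} $X$ and \emph{odds}
\[
r=\frac{u(Y)-u(Z)}{u(X)-u(Y)}.
\]
An \emph{$A$-partisan} ranks $A\succ C\succ B$, and a \emph{$B$-partisan} ranks $B\succ C\succ A$. For $m=3$, the two thresholds below are those of the paired response lemma in \cite{wbw}, written as odds. We derive them for all $m$ and $N$.

\begin{lemma}[Responses to a regular poll]\label{lem:regular}
There are functions $1<\alpha(x)<2<\beta(x)$ of regular $x$, with $\alpha$ strictly increasing and $\beta$ strictly decreasing, such that the following holds at the regular poll of $x$.
\begin{enumerate}
\item[(i)] A partisan at her top choice stays if $r<\alpha(x)$, and moves to $C$ if $r>\alpha(x)$.
\item[(ii)] A partisan at $C$ moves to her top choice if $r<\beta(x)$, and stays if $r>\beta(x)$.
\item[(iii)] A voter with top choice $C$ votes for $C$.
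\item[(iv)] A voter who ranks $C$ last and votes for one of $A,B$ moves to the other.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $N-3x=2k+1$ with $k\geq3$. By symmetry, there are two private vectors to consider. We examine each up to an order $j$:
\[
q=(x,x,x+2k),\ \ j=k;\qquad\qquad q=(x-1,x,x+2k+1),\ \ j=k+1.
\]
In both cases $q_C-j+1$ equals $z:=x+k+1$.

\emph{Possible gains.} A tremble lowers $2v_C-v_A-v_B$ by at most three, so up to order $j$ this quantity is at least $k\geq3$. Hence at least one of $A,B$ trails $C$ by two or more. Candidates outside $\{A,B,C\}$ trail by at least $q_C-2j\geq x-1\geq2$. So at most one rival $c\in\{A,B\}$ is close. Ballot $c$ gains $(u(c)-u(C))/2$ if $v_C-v_c\in\{0,1\}$, and ballot $C$ gains $(u(C)-u(c))/2$ if $v_C-v_c\in\{-1,0\}$. All other gains vanish.

\emph{Counting.} Let $c'$ be the other rival. The lead of $C$ over $c$ drops by two under $C\mapsto c$. It drops by one under $c'\mapsto c$ and under the $m-2$ other trembles from $C$. No other tremble lowers it. At order $j$, the lead thus drops by $2j$ in $\binom{q_C}{j}$ assignments, and by $2j-1$ in
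\[
\binom{q_C}{j-1}\bigl((m-2)z+q_{c'}\bigr)=\binom{q_C}{j}\,j\Bigl(m-2+\frac{q_{c'}}z\Bigr)
\]
assignments. We measure $G_j$ in units of $\frac12\binom{q_C}{j}(m-1)^{-j}$.

\emph{A voter at $C$.} Both leads are $2k$, so all gains below order $k$ vanish. With $\mu=k(m-2+x/z)$,
\[
G_k(c)=(1+\mu)\bigl(u(c)-u(C)\bigr)\quad(c=A,B),\qquad G_k(C)=2u(C)-u(A)-u(B).
\]
This gives (iii) for such a voter, and it gives (ii) with $\beta(x)=2+\mu$.

\emph{A voter at $A$.} The leads over $A$ and $B$ are $2j$ and $2j-1$. Below order $j$, the only nonzero gain is that of ballot $B$ after $k$ trembles $C\mapsto B$. This proves (iv). If instead $u(B)<u(C)$, ballot $B$ has no positive gain up to order $j$. With $\nu=j(m-2+(x-1)/z)$,
\[
G_j(A)=\Bigl(1+\nu+\frac jz\Bigr)\bigl(u(A)-u(C)\bigr),\qquad
G_j(C)=u(C)-u(A)+(1+\nu)\bigl(u(C)-u(B)\bigr).
\]
This gives the rest of (iii), and it gives (i) with
\[
\alpha(x)=1+\frac{1+j/z}{1+\nu}\in(1,2).
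\]

\emph{Monotonicity.} Let $x$ vary over the reals with $N$ fixed. Then $k$ and $j=k+1$ have derivative $-3/2$, and $z$ has derivative $-1/2$. Since $k<z$,
\[
\beta'(x)=-\frac32\Bigl(m-2+\frac xz\Bigr)+\frac kz+\frac{kx}{2z^2}<0.
\]
Using $z=x+j$ and $N+1=3x+2j$, we also have
\[
\frac1{\alpha(x)-1}=\frac{x+jx+(m-2)jz}{j+z}
=\frac{N+1}4-\frac{x(3x-4)}{4(j+z)}+\frac{m-3}{1/j+1/z}.
\]
The right side is strictly decreasing for $x\geq3$, so $\alpha$ is strictly increasing.
\end{proof}

\subsection{Programming the Poll}

We set voters aside for a moment. A \emph{switch} $i$ has an integer \emph{level}, a \emph{sign} $\sigma_i\in\{-1,1\}$ and a \emph{state} $b_i\in\{0,1\}$. A system of switches with integer offset $y_*$ has the \emph{reading} $y_*+\sum_i\sigma_ib_i$. In each round, every switch whose level is at most the reading is reset to state $0$, and every other switch flips.

Let $w=y_1\cdots y_\ell$ be a nonempty word whose set of letters is $\{1,\ldots,h\}$, and put $y_0=y_{\ell+1}=h+1$. For $1\leq t\leq\ell$, let $\pi(t)$ be the last position before $t$ that carries a letter larger than $y_t$. We call $w$ a \emph{program} if
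\begin{enumerate}
\item[(P1)] $t-\pi(t)$ is odd for every $t$;
\item[(P2)] $y_{t+1}+y_{\pi(t)+1}$ depends only on the letter $y_t$;
\item[(P3)] the last letter $y_\ell$ occurs only once.
\end{enumerate}
Write $R(y_t)$ for the sum in (P2), and put $R(h+1)=2y_1$. The \emph{cost} of the program is
\[
H=\sum_{a=2}^{h+1}|R(a-1)-R(a)|.
\]
Its \emph{system} has offset $y_1$ and $H$ switches. For $2\leq a\leq h+1$, it has $|R(a-1)-R(a)|$ switches of level $a$, each with the sign of $R(a-1)-R(a)$.

\begin{lemma}[Running a program]\label{lem:run}
If all switches are in state $0$ in round $1$, the system reads $y_t$ in round $t$ for $1\leq t\leq\ell+1$. In round $\ell+2$, all switches are in state $0$ again.
\end{lemma}
\begin{proof}
The first reading is $y_1$. Suppose the readings are correct up to round $t\leq\ell$, and compare the states in rounds $\pi(t)+1$ and $t+1$. A switch of level at most $y_t$ is in state $0$ in both, since $\pi(t)=0$ or $y_{\pi(t)}>y_t$. A switch of higher level flips at each of the readings $y_{\pi(t)+1},\ldots,y_t$, as none of them exceeds $y_t$. By (P1), it is in state $1$ in exactly one of the two rounds.

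The signs of these higher switches sum to $R(y_t)-R(h+1)$. The two readings therefore add up to
\[
2y_1+R(y_t)-R(h+1)=R(y_t).
\]
The earlier one is $y_{\pi(t)+1}$, so the later one is $y_{t+1}$ by (P2). Finally, the reading $y_{\ell+1}=h+1$ resets every switch.
\end{proof}

\begin{lemma}[Cheap programs]\label{lem:cheap}
For every $\ell\geq1$, there is a program of length $\ell$ and cost at most $48\log_2(\ell+1)-47$.
\end{lemma}
\begin{proof}
Put $\varphi=h-y_1\geq0$. We prove the bound for $\Psi=H+2\varphi$, using two operations on a program $w$.

In both operations, every copy of $w$ directly follows a letter larger than $h$, which takes the role of $y_0$. Inside each copy, the distances $t-\pi(t)$ and the letters $y_{\pi(t)+1}$ are thus as in $w$. Moreover, all copies are followed by the same letter. By (P3), conditions (P1) and (P2) continue to hold for the old letters, and among $R(1),\ldots,R(h)$ only $R(y_\ell)$ changes. Both operations visibly preserve (P3). To bound costs, note that changing one value of a sequence by $\Delta$ raises its total variation by at most $2|\Delta|$, and by at most $|\Delta|$ at an endpoint.

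\emph{Prefixing.} The word $(h+1)\,w$ is a program of length $\ell+1$. The value $R(y_\ell)$ rises by one. The endpoint $R(h+1)$ rises from $2h-2\varphi$ to $2h+1-\varphi$, and $R(h+2)=2h+2$ is appended. The cost grows by at most $2+2(\varphi+1)$, and the new value of $\varphi$ is $0$. So $\Psi$ grows by at most $4$.

\emph{Doubling.} For odd $\ell$, consider the word
\begin{equation}\label{eq:double}
(h+1)\ \ w\ \ (h+5)\,(h+4)\,(h+6)\,(h+2)\ \ w\ \ (h+5)\,(h+3)
\end{equation}
of length $2\ell+7$. Its new positions have the following data.
\[
\begin{array}{c|ccccccc}
t&1&\ell+2&\ell+3&\ell+4&\ell+5&2\ell+6&2\ell+7\\\hline
y_t-h&1&5&4&6&2&5&3\\
t-\pi(t)&1&\ell+2&1&\ell+4&1&\ell+2&1\\
y_{t+1}+y_{\pi(t)+1}-2h&1-\varphi&5&10&3&2-\varphi&5&10
\end{array}
\]
All distances are odd, and the only repeated new letter has the same sum twice. So \eqref{eq:double} is a program.

The value $R(y_\ell)$ rises by four, and $R(h+1)$ by $\varphi+1$. For $a=h+1,\ldots,h+7$, the values $R(a)-2h$ are
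\[
1-\varphi,\quad2-\varphi,\quad10,\quad10,\quad5,\quad3,\quad2,
\]
with total variation $17+\varphi$. The cost grows by at most $8+(\varphi+1)+(17+\varphi)$, and the new value of $\varphi$ is $5$. So $\Psi$ grows by at most $36$.

\emph{All lengths.} The one-letter program has $R(1)=3$, $R(2)=2$ and $\Psi=1$. For $2\leq\ell\leq8$, prefixing gives $\Psi\leq29<48\log_23-47$. For $\ell\geq9$, write $\ell=2\ell'+7+i$ with $\ell'\geq1$ odd and $0\leq i\leq3$. One doubling and $i$ prefixings raise $\Psi$ by at most $48$. Since $\ell'+1\leq(\ell+1)/2$, the bound follows by induction.
\end{proof}

For example, doubling the one-letter program gives $2\,1\,6\,5\,7\,3\,1\,6\,4$, with $R=(7,3,4,12,12,7,5,4)$. The readings $1,6$ occur twice and are followed first by $5$ and then by $4$. The switches of levels $7$ and $8$ remember which visit it is.

\subsection{Cycles of Every Length}\label{sec:every}

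We now build the system of a program out of voters. Suppose it has $H_-$ negative and $H_+$ positive switches. Let $x_*$ be such that $x_*,x_*+2,\ldots,x_*+2H$ are all regular, and put
\[
\xi(a)=x_*+2(H_-+a-y_1).
\]
Every reading lies between $y_1-H_-$ and $y_1+H_+$, and each $a\in\{1,\ldots,h+1\}$ occurs as a reading by Lemma~\ref{lem:run}. For these $a$, the value $\xi(a)$ lies in $[x_*,x_*+2H]$ and is regular.

A switch of level $a$ consists of two $A$-partisans and two $B$-partisans. Their odds and their \emph{home} ballot depend on its sign:
\[
\begin{array}{c|c|c}
\text{Sign}&\text{Odds}&\text{Home ballot}\\\hline
-1&\alpha(\xi(a-1))<r<\alpha(\xi(a))&\text{top choice}\\
+1&\beta(\xi(a))<r<\beta(\xi(a-1))&C
\end{array}
\]
By Lemma~\ref{lem:regular}, a regular poll with $x\geq\xi(a)$ sends each of the four to her home ballot. A regular poll with $x<\xi(a)$ makes each of them change between her top choice and $C$.

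Let state $0$ mean that all four are at home, and state $1$ that none is. The switches then give $2(H_-+\sum_i\sigma_ib_i)$ votes to each of $A$ and $B$. Suppose the remaining voters give $x_*$ votes to each of $A,B$ and the rest to $C$. At reading $y$, the poll is then regular with $x=\xi(y)$, and the voters carry out one round of the system.

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
(a) Take a program of length $L-1$ from Lemma~\ref{lem:cheap}. Its cost satisfies $6H+19\leq288\log_2L\leq N$. Choose $x_*\in\{3,4\}$ with $N-x_*$ odd. Then $x_*,x_*+2,\ldots,x_*+2H$ are regular. To the switches, add $x_*$ partisans of each kind with odds below one, called \emph{anchors}. Give top choice $C$ to the other $N-4H-2x_*\geq11$ voters. Everyone prefers $A,B,C$ to any further candidate. These conditions define a nonempty open set of utility profiles.

By Lemma~\ref{lem:regular}, the added voters keep their truthful ballots at every regular poll. The truthful poll is regular with $x=x_*+2H$, so all switches are in state $0$ in round $1$. Lemma~\ref{lem:run} now gives $S^{L+1}=S^1$. The count $\xi(h+1)$ occurs exactly once in rounds $1,\ldots,L$, so both periods equal $L$.

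For the second claim, let the anchors rank $A\succ B\succ C$ and $B\succ A\succ C$ instead. By Lemma~\ref{lem:regular}(iv), they trade places in every round, which does not affect the poll. The profile period becomes $\operatorname{lcm}(L,2)=2L$.

(b) We use two results of \cite{wbw}. First, no voter responds with her least-preferred candidate \cite[Section~4.2]{wbw}. So a cycle contains at most $(m-1)^N$ profiles. Second, for $m=3$ and $q_Y\geq1$, a voter with ranking $X\succ Y\succ Z$ cannot respond with $X$ at $q$ and with $Y$ at $q+\mathbf e_X-\mathbf e_Y$ \cite[Appendix~C]{wbw}.

Let $m=3$ and consider a cycle with poll period $L$. A voter's next ballot is determined by her current ballot and the poll. So $s_i^{t+L}=s_i^t$ holds either at every phase $t$ of the cycle or at none. Suppose it holds at none. Since she only uses $X$ and $Y$, we have $s_i^{t+2L}=s_i^t$.

If she kept her ballot at some phase $t$, she would keep the other ballot at phase $t+L$, under the same poll $n$. She would then respond with $X$ at $n-\mathbf e_X$ and with $Y$ at $n-\mathbf e_Y$, contrary to the second result. So she changes her ballot in every round, and $s_i^{t+L}\neq s_i^t$ forces $L$ to be odd. The profile period is $2L$ if such a voter exists, and $L$ otherwise.
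\end{proof}

A small change turns a long cycle into a long wait for Duverger's law.

\begin{corollary}[Slow convergence]\label{cor:slow}
Let $m\geq3$, let $L\geq2$ be even, and let $N\geq288\log_2L$. There is an election with $m$ candidates and $N$ voters whose dynamics from truthful votes first become Duvergerian in round $L+5$, and are stable from then on.
\end{corollary}
\begin{proof}
Take the program of length $L-1$ from Lemma~\ref{lem:cheap}, with letters $1,\ldots,h$, and double it as in \eqref{eq:double}. The new cost is at most $48\log_2L-11$. So $N\geq6H+19$, and we can build the first election of the preceding proof. Level $h+6$ has two positive switches. Give their four $B$-partisans the odds of a positive switch of level $h+7$ instead.

The truthful poll still resets them, and all readings in rounds $1,\ldots,L+2$ are below $h+6$. So nothing changes up to round $L+3$, which has reading $h+6$. The four voters have flipped $L+2$ times and are at $C$. They now move to $B$ instead of staying. The next poll is $(x,x+4,N-2x-4)$ with $x=\xi(h+2)=\xi(h+7)-10$, so $N-3x\geq37$.

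Both $B$ and $C$ now lead all others by at least four. By Lemma~\ref{lem:two}, round $L+5$ is the runoff between them. The anchors and the voters with top choice $C$ give each at least three votes, so it is stable. All earlier polls have three supported candidates.
\end{proof}

\subsection{Long Cycles with Changing Leaders}

So far, $C$ leads throughout each cycle. We now hand the lead to $B$ once per period, and then restart the program.

\begin{theorem}[Changing leaders]\label{thm:leaders}
Let $m\geq3$ and let $L\geq3$ be odd. There is an election with $m$ candidates and $\mathcal O(\log L)$ voters that has a cycle of poll and profile period $L+3$, on which two different candidates occur as the unique leader. If $m\geq4$, one update takes truthful votes to this cycle.
\end{theorem}

\begin{table}[t]
\centering
\caption{The election of Theorem~\ref{thm:leaders}. The last five columns give the ballots in round $t$. The last four rows are the switches, which follow the program up to round $L$.}
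\label{tab:blocks}
\medskip
\small
\begin{tabular}{lccccccc}
\toprule
Number&Ranking&Odds&Odd $t\leq L$&Even $t<L$&$L+1$&$L+2$&$L+3$\\
\midrule
$f$&$A\succ C\succ B$&$r_1$&$A$&$C$&$A$&$C$&$A$\\
$2f$&$A\succ C\succ B$&$2$&$C$&$A$&$A$&$C$&$A$\\
$e$&$A\succ C\succ B$&$1/2$&$A$&$A$&$A$&$C$&$A$\\
$f$&$A\succ B\succ C$&$1/2$&$A$&$B$&$B$&$A$&$B$\\
$f+7$&$B\succ C\succ A$&$r_1$&$B$&$C$&$B$&$B$&$B$\\
$7$&$B\succ C\succ A$&$r_2$&$C$&$B$&$B$&$B$&$C$\\
$e+f-7$&$B\succ C\succ A$&$1/2$&$B$&$B$&$B$&$B$&$B$\\
$e+f+2H_-+8$&$C\succ A\succ B$&$1/2$&$C$&$C$&$C$&$A$&$C$\\
$7$&$C\succ B\succ A$&$1/2$&$C$&$C$&$C$&$C$&$C$\\
$1$&$C\succ B\succ A$&$2$&$C$&$C$&$C$&$B$&$C$\\
\midrule
$2H_-$&$A\succ C\succ B$&\multicolumn{3}{c}{negative switches}&$A$&$C$&$A$\\
$2H_-$&$B\succ C\succ A$&\multicolumn{3}{c}{negative switches}&$B$&$B$&$B$\\
$2H_+$&$A\succ C\succ B$&\multicolumn{3}{c}{positive switches}&$C$&$A$&$C$\\
$2H_+$&$B\succ C\succ A$&\multicolumn{3}{c}{positive switches}&$C$&$B$&$C$\\
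\bottomrule
\end{tabular}
\end{table}

\begin{proof}
Take a program of length $L-1$ from Lemma~\ref{lem:cheap}, and put
\[
f=2H_++8,\qquad e=9f+6H_-+9,\qquad x_*=2f+e,\qquad \bar x=x_*+2H+8=3f+e+2H_-.
\]
Let $N=3\bar x+7=4e-2$, which is $\mathcal O(\log L)$. All of $x_*,x_*+2,\ldots,\bar x$ are regular. Build the switches as in Section~\ref{sec:every}, and choose odds with
\[
\alpha(\xi(h))<r_1<\alpha(\xi(h+1)),\qquad\beta(\bar x)<r_2<\beta(\xi(h+1)).
\]
Table~\ref{tab:blocks} lists all voters, whose numbers sum to $N$. In round $1$, the switches are in state $0$ and the other ballots are those of an odd round.

\emph{Rounds $1$ to $L$.} In both odd and even rounds, the first ten rows give $x_*$ votes to each of $A$ and $B$. By Lemma~\ref{lem:regular}, they alternate between these two columns as long as $x\leq\xi(h)$. So the program runs, and the odd round $L$ has $x=\xi(h+1)$. At this poll the switches are reset, and the voters with odds $r_1$ stay. All others respond as in earlier odd rounds. This gives column $L+1$, whose poll is $(\bar x,\bar x+7,\bar x)$.

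\emph{Round $L+1$.} Now $B$ leads, and Lemma~\ref{lem:regular} applies with $B$ and $C$ exchanged. Voters with top choice $B$ vote for $B$, and voters who rank $B$ last change between $A$ and $C$. The voters with ranking $A\succ B\succ C$ return to $A$. Those with ranking $C\succ B\succ A$ stay if their odds are $1/2$, and move to $B$ if their odds are $2$. This gives column $L+2$, whose poll is $(\bar x,\bar x,\bar x+7)$.

\emph{Rounds $L+2$ and $L+3$.} At this regular poll, all members of switches go home. The partisans with odds $1/2$ or $r_1$ vote for their top choice, and those with odds $r_2$ vote for $C$, whatever their current ballot. The partisans with odds $2$ change ballots, and so do the voters with ranking $A\succ B\succ C$. The rest vote for $C$. This gives column $L+3$, which has the same poll. Applying the same responses once more gives the profile of round $1$.

Thus $B$ is the unique leader in round $L+1$, and $C$ in the other $L+2$ rounds. Both periods equal $L+3$.

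\emph{Truthful entry.} Let $m\geq4$. Utilities for a fourth candidate $D$ do not affect Lemma~\ref{lem:regular}, so we may place $D$ first or last for each voter. All further candidates are placed below $A,B,C$.

For each $X\in\{A,B,C\}$, at least $e$ voters with top choice $X$ have odds $1/2$, and they vote for $X$ in round $1$. Hence at most $N-3e<e$ voters cast a middle ballot in round $1$. All of these have odds above one. For each $X$, select exactly $e$ voters with top choice $X$: all who cast a middle ballot in round $1$, and as many with odds $1/2$ as needed. Let the selected voters rank $D$ last, and all others rank $D$ first. The truthful poll is $(e,e,e,e-2)$, and $D$ is not close without trembles.

Every first response is decided at order zero. A supporter of $D$ breaks the three-way tie in favor of her top choice. A selected voter with ranking $X\succ Y\succ Z$ obtains $\{X,Y,Z\}$ with ballot $X$, and $\{Y\}$ with ballot $Y$. Any other ballot gives $\{Z\}$ or $\{Y,Z\}$, which is worse than both. She therefore chooses $X$ if her odds are below one, and $Y$ if they are above one. The result is the profile of round $1$.
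\end{proof}

\section{Discussion}

\paragraph{Summary of findings.}
A few votes separate two very different behaviors. If the runner-up of the truthful poll is three votes clear, the dynamics end after one update, for all utilities and all full-support beliefs. If she is two votes clear, they may never end. If she is tied with the third candidate, they can run for exponentially many rounds before they settle or repeat.

\paragraph{What makes cycles long.}
The cycles of Theorem~\ref{thm:cycles} show only $\mathcal O(\log L)$ different polls. Their length comes from information that the poll hides, namely which voters are currently compromising. This information affects the next poll because each voter removes her own ballot before she responds.

\paragraph{Open questions.}
We determine the longest period only up to a constant in the exponent. For three candidates and large $N$, it lies between $2^{\lfloor N/288\rfloor}$ and $2^N$. We have not optimized the constant $288$, and for short periods the elections of \cite{wbw} remain smaller. We also do not know whether long cycles with changing leaders can be reached from truthful votes with exactly three candidates. Finally, our long cycles use uniform trembles, and it is open whether exponential periods occur under every full-support belief.

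\end{document}
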